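# Symmetric Tensors and Differential Operators on Fano Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebra $\bigoplus_m H^0(X,S^mT_X)$ of symmetric tensors is finitely generated for every $n$-dimensional Fano manifold $X$ if and only if $n\le 2$. Finite generation fails for the blow-up of $\mathbb P^3$ along any smooth plane cubic, although this Fano threefold is almost homogeneous and has big tangent bundle. On the same threefold, every ring of global twisted differential operators fails to be finitely generated, and is neither left nor right Noetherian. The proof combines a family of Lagrangian $\mathbb C^*$-bundles over an abelian surface with an explicit heat operator built from the Hessian of the cubic.

## 1. Introduction

The purpose of this paper is to decide whether the symmetric tensors on a Fano manifold always form a finitely generated algebra, and whether its global differential operators always form a Noetherian ring. Both statements are false from dimension three on. All varieties are complex.

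The **algebra of symmetric tensors** of a smooth variety $X$ is
$$S(X)=\bigoplus_{m\ge0}H^0(X,S^mT_X)=\mathcal O(T^*X).$$
It is a Poisson algebra. For projective $X$, the tangent bundle is **big** if $S(X)$ has the maximal transcendence degree $2\dim X$.

A **twist** is an element $\Lambda\in\operatorname{Pic}(X)\otimes\mathbb C$, and $D(X,\Lambda)$ denotes the ring of global differential operators twisted by $\Lambda$. This includes the operators on functions, on any line bundle, and on half-densities. Principal symbols embed $\operatorname{gr}D(X,\Lambda)$ in $S(X)$.

The following two theorems are proved in Section 4.

**Theorem 1.1.** *Let $X$ be the blow-up of $\mathbb P^3$ along a smooth plane cubic.*

1. *The algebra $S(X)$ is not finitely generated, even as a Poisson algebra.*
2. *For every twist $\Lambda$, the algebra $D(X,\Lambda)$ is not finitely generated and contains an infinite strictly increasing chain of two-sided ideals. In particular, it is neither left nor right Noetherian.*

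This $X$ is the Fano threefold No. 28 in the Mori–Mukai list for Picard number two [10]. The vector group $\mathbb C^3$ acts on it with an open orbit, and its tangent bundle is big by work of H. Kim, J.-S. Kim and Y. Lee [8].

**Theorem 1.2.** *The algebra $S(Y)$ is finitely generated for every Fano manifold $Y$ of dimension $n$ if and only if $n\le2$. For each $n\ge3$, both conclusions of Theorem 1.1 hold for a Fano $n$-fold that has big tangent bundle and on which $\mathbb C^n$ acts with an open orbit.*

The algebra $S(X)$ was studied by A. Beauville and J. Liu in [2]. B. Fu and Liu asked when it is finitely generated [5, Question 1.1]. Finite generation is known for:

- rational homogeneous spaces;
- toric varieties and certain horospherical varieties [4];
- smooth intersections of two quadrics [1];
- smooth projective equivariant compactifications of reductive groups, by a recent theorem of N. Kononenko [9].

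The closest earlier negative result is that of Fu and Liu [5, §2.2]. They start from a nef and big line bundle $L$ whose section ring is not finitely generated, and show that $S(\mathbb P(L\oplus L^{-1}))$ is not finitely generated either. Such a projective bundle is never Fano, for its base would then be Fano and $L$ would be semiample. On a Fano manifold all section rings are finitely generated, so the failure in Theorem 1.1 has a different source.

For $T_X$ big, Fu and Liu proved that $\operatorname{Spec}S(X)$ is a symplectic variety exactly when $\mathbb P(T_X)$ is of Fano type [4]. Theorem 1.1 shows that this can fail for an almost homogeneous Fano manifold.

Theorem 1.1 follows from a description of the first few graded pieces of the two algebras. The dilations of $\mathbb C^3\subset X$ extend to $X$. They grade $S(X)$ and $D(X,\Lambda)$ by **weight**, normalized so that constant vector fields have weight one.

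**Theorem 1.3.** *Let $X$ be as in Theorem 1.1, and let $R=\bigoplus_jR_j$ be $S(X)$ or $D(X,\Lambda)$, graded by weight.*

1. *$R_j=0$ for $j<0$, and $R_0$ is the polynomial ring generated by the Euler vector field.*
2. *$R_1$ has infinite rank as a left $R_0$-module.*

Deducing infinite generation from a grading of this kind goes back to the work of I. N. Bernstein, I. M. Gelfand and S. I. Gelfand on the singular cubic cone [3].

Part (1) is proved by sweeping out the zero level of the Euler Hamiltonian with Lagrangian $\mathbb C^*$-bundles over an abelian surface. Abelian varieties enter the study of symmetric tensors in a related way in [1]. Part (2) is proved by letting the cubic vary and taking iterated commutators with a heat operator. Heat operators of this type were introduced for theta functions and moduli of bundles by G. Welters [12] and N. Hitchin [6]. The one needed here is written down and checked directly.

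The methods do not decide whether $S(Y)$ is finitely generated for smooth Fano varieties of Picard number one. Remark 4.1 gives a counterexample of Picard number one with a single terminal singular point.

## 2. Review of the Blow-Up of a Plane Cubic

Let $f$ be a cubic form in $x=(x_1,x_2,x_3)$ defining a smooth curve $C$, and write $f_i=\partial f/\partial x_i$. Place $C$ in the plane at infinity of $\mathbb P^3\supset\mathbb C^3$, and let $X$ be the blow-up along $C$. Then
$$X\setminus\mathbb C^3=F\cup B,$$
where $F$ is the exceptional divisor and $B$ is the strict transform of the plane. These two divisors generate $\operatorname{Pic}(X)$. Translations and dilations fix the plane at infinity pointwise, so they act on $X$.

Let $p\in C$. After a unimodular linear change of coordinates it may be assumed that $x_3(p)\ne0$ and $f_2(p)\ne0$. For general $p$ no change is needed. The functions $1/x_3$, $x_1/x_3$, $f/x_3^3$ are local coordinates on $\mathbb P^3$ at $p$, and the first and third cut out $C$. Hence
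$$\tau=\frac1{x_3},\qquad s=\frac{x_1}{x_3},\qquad w=\frac{f}{x_3^2}\tag{2.1}$$
are local coordinates on $X\setminus B$ along the fibre over $p$. In them $F=\{\tau=0\}$. The function $\tau$ is also a local equation of $B$ at a general point of $B$.

Write $\partial_i=\partial/\partial x_i$ and $E=\sum x_i\partial_i$. In the coordinates (2.1),
$$E=-\tau\partial_\tau+w\partial_w,\qquad \partial_1=\tau\partial_s+\frac{f_1}{x_3^2}\,\partial_w .\tag{2.2}$$
Let $\xi_i$ be the symbol of $\partial_i$, and let $h=\sum x_i\xi_i$ be the symbol of $E$. Define fibre coordinates on $T^*X$ by
$$\sum\xi_i\,dx_i=\eta\,d\tau+\kappa\,ds+\zeta\,dw.$$
Then
$$\zeta=\frac{x_3^2\,\xi_2}{f_2},\qquad \kappa=\frac{x_3(\xi_1f_2-\xi_2f_1)}{f_2},\qquad h=w\zeta-\tau\eta .\tag{2.3}$$
The monomials $x^\alpha\xi^\beta$ and $x^\alpha\partial^\beta$ have weight $|\beta|-|\alpha|$.

Every twist has the form $\Lambda=-\lambda F-\mu B$ with $\lambda,\mu\in\mathbb C$. Twisted operators of bounded order form a locally free sheaf, so their regularity can be tested in codimension one. Thus $D(X,\Lambda)$ consists of the operators $T$ on $\mathbb C^3$ with polynomial coefficients such that

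- $\tau^{-\lambda}T\tau^{\lambda}$ is regular at a general point of $F$, and
- $\tau^{-\mu}T\tau^{\mu}$ is regular at a general point of $B$.

**Lemma 2.1.** *A polynomial operator of weight $j\ge0$ satisfies the condition along $B$ for every $\mu$. A polynomial symbol of weight $j\ge0$ is regular over a general point of $B$.*

*Proof.* Such an operator or symbol is a polynomial in the vector fields $x_i\partial_k$ and $\partial_k$. These extend to $\mathbb P^3$ and are tangent to the plane at infinity. They therefore remain regular after conjugation by $\tau^\mu$. ∎

In particular, by (2.2), $E$ and $\partial_1$ belong to every $D(X,\Lambda)$.

It is convenient to work with the graded algebra
$$\mathcal S=S(X\setminus B),\qquad S(X)\subset\mathcal S\subset\mathbb C[x,\xi].$$
Let $\Sigma\subset\mathbb C^6$ be the irreducible quadric $\{h=0\}$.

**Lemma 2.2.** *If $P\in\mathcal S_j$ vanishes on $\Sigma$, then $P=hP'$ with $P'\in\mathcal S_j$.*

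*Proof.* The quotient $P/h$ is a polynomial. By (2.3), $h$ does not vanish identically on the prime divisor of $T^*(X\setminus B)$ lying over $F$. So $P/h$ has no pole along this divisor. ∎

## 3. Tensors of Non-Positive Weight

### 3.1. Lagrangian Bundles over an Abelian Surface

Let $A$ be the set of $p=(p_1,p_2,p_3)\in C^3$ such that the divisor $p_1+p_2+p_3$ is cut out by a line. Projection to the first two factors identifies $A$ with the abelian surface $C\times C$. The map from $A$ to the dual plane is finite, so the pullback $M$ of $\mathcal O(1)$ is ample.

Let $\hat A$ be the set of pairs $(p,\xi)$, where $\xi\ne0$ is a linear form defining the line of $p$. This is a principal $\mathbb C^*$-bundle over $A$. Functions on $\hat A$ that are homogeneous of degree $j$ in $\xi$ are sections of $M^j$. There are open subsets
$$\hat A^\circ\subset\hat A'\subset\hat A,$$
where $\hat A^\circ$ is the locus on which the $p_i$ are distinct, and $\hat A'$ is the locus on which they are not all equal. The complement of $\hat A'$ consists of the nine fibres corresponding to the flexes, so it has codimension two.

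For $(p,\xi)\in\hat A$, factor
$$f|_{\ker\xi}=l_1l_2l_3,$$
where $l_i$ is a linear form on $\ker\xi$ vanishing at $p_i$. For linear forms $l,l'$ on $\ker\xi$, set $[l,l']=\det(\xi,l,l')$. This does not depend on how $l$ and $l'$ are extended to $\mathbb C^3$. For $x\in\ker\xi$ define
$$k_1=[l_2,l_3]\,l_1(x),\qquad k_2=[l_3,l_1]\,l_2(x),\qquad k_3=[l_1,l_2]\,l_3(x).\tag{3.1}$$
These numbers do not depend on the scaling of the factors $l_i$. Their sum is zero because $\ker\xi$ has dimension two.

On $\hat A^\circ$, the map $x\mapsto k$ is a linear isomorphism from $\ker\xi$ to $K=\{k\in\mathbb C^3:k_1+k_2+k_3=0\}$. Solving (3.1) for $x$ therefore defines, for each $k\in K$, a map
$$\iota_k:\hat A^\circ\to\Sigma,\qquad (p,\xi)\mapsto(x,\xi).$$
It is an immersion, because $\xi$ is a system of local coordinates on $\hat A^\circ$.

Replacing $\xi$ by $c\xi$ replaces $x$ by $c^{-1}x$. Thus $\iota_k$ carries the $\mathbb C^*$-action to the Hamiltonian flow of $h$, up to sign.

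Call $k$ **admissible** if $k_1k_2k_3\ne0$. A general point of $\Sigma$ lies in the image of $\iota_k$ for some admissible $k$.

**Proposition 3.1.** *For admissible $k$, the map $\iota_k$ extends to a holomorphic Lagrangian immersion $\hat A'\to T^*(X\setminus B)$.*

*Proof.* By cyclic symmetry it suffices to construct the extension near a point with $p_1=p_2\ne p_3$. Use the coordinates (2.1) at $p_1$. At this point $\xi$ defines the tangent line to $C$, so $\xi_2\ne0$. The functions $s_1=s(p_1)$, $s_2=s(p_2)$ and $\xi_2$ are local coordinates on $\hat A$.

Take $l_i=x_1-s_ix_3$ for $i=1,2$. Then $l_3$ depends holomorphically on the point of $\hat A$, the brackets $[l_2,l_3]$ and $[l_3,l_1]$ are units, and
$$\epsilon:=[l_1,l_2]=\xi_2(s_2-s_1).$$
By (3.1), the functions $u_1=l_1(x)$ and $u_2=l_2(x)$ are holomorphic, while $l_3(x)=k_3/\epsilon$.

Since $l_1,l_3$ is a basis, $y=\epsilon x$ is holomorphic. On $\{\epsilon=0\}$ it is a nonzero vector representing $p_1$. Hence $y_3$ and $f_2(y)$ are units. Moreover,
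$$f(x)=\frac{k_3u_1u_2}{\epsilon},\qquad df_x|_{\ker\xi}=\frac{k_3}{\epsilon}(u_2l_1+u_1l_2)+u_1u_2\,l_3 .$$
The vector $v=(-\xi_2,\xi_1,0)$ lies in $\ker\xi$, so $\epsilon\,df_x(v)$ is holomorphic. Substituting in (2.1) and (2.3), and using $h=0$, gives
$$\tau=\frac{\epsilon}{y_3},\qquad s=\frac{y_1}{y_3},\qquad w=\frac{\epsilon\,k_3u_1u_2}{y_3^2},$$
$$\zeta=\frac{y_3^2\,\xi_2}{f_2(y)},\qquad \kappa=\frac{y_3\,\epsilon\,df_x(v)}{f_2(y)},\qquad \eta=\frac{k_3u_1u_2\,\zeta}{y_3}.$$
All six functions are holomorphic, so $\iota_k$ extends.

The function $\tau$ vanishes to first order along $\{\epsilon=0\}$. On this divisor $s=s_1$, and $\zeta$ is $\xi_2$ times a nonvanishing function of $s_1$. So $\tau,s,\zeta$ are local coordinates on $\hat A'$, and the extension is an immersion.

Let $\theta$ be the canonical one-form of $T^*X$. The form $\iota_k^*\theta$ is $\mathbb C^*$-invariant, and its contraction with the generator of the action is $\pm\iota_k^*h=0$. It therefore descends to a holomorphic one-form on the complement of nine points in $A$. This form extends to $A$ by Hartogs' theorem, and so it is closed. Thus $\iota_k^*d\theta=0$. Since $\dim\hat A'=3$, the immersion is Lagrangian. ∎

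### 3.2. Vanishing

**Proposition 3.2.** *$\mathcal S_j=0$ for $j<0$, and $\mathcal S_0=\mathbb C[h]$. Consequently $\mathcal S=S(X)$.*

*Proof.* Let $P\in\mathcal S_j$, and let $k$ be admissible. By Proposition 3.1 and Hartogs' theorem, $\iota_k^*P$ is a global section of $M^j$.

If $j<0$, this section is zero because $M$ is ample. Hence $P$ vanishes on $\Sigma$. Lemma 2.2 and induction on the degree of $P$ give $P=0$.

Suppose $j=0$. Then $\iota_k^*P$ is constant. The Hamiltonian vector field of a function that is constant on a Lagrangian is tangent to that Lagrangian. So the Hamiltonian field of $P$ induces a $\mathbb C^*$-invariant holomorphic vector field on $\hat A'$, which extends to $\hat A$.

The flow of this field consists of bundle automorphisms covering a one-parameter group of translations of $A$. These translations preserve the isomorphism class of $M$. Only finitely many translations preserve an ample line bundle [11, §6], so the one-parameter group is trivial. The vector field is therefore tangent to the fibres of $\hat A\to A$.

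It follows that the Hamiltonian fields of $P$ and $h$ are proportional along the image of $\iota_k$. Varying $k$ shows that $dP\wedge dh=0$ at a general point of $\Sigma$, so $P$ is constant on $\Sigma$. By Lemma 2.2, $P=c+hP'$ with $c\in\mathbb C$ and $P'\in\mathcal S_0$. Induction on the degree gives $P\in\mathbb C[h]$.

The last assertion now follows from Lemma 2.1. ∎

*Proof of Theorem 1.3(1).* For $S(X)$ this is Proposition 3.2.

A nonzero element of $D(X,\Lambda)$ of weight $j$ has a nonzero principal symbol in $\mathcal S_j$, so $j\ge0$. If $j=0$ and the order is $m$, the symbol is $ch^m$ for some $c\in\mathbb C$. Subtracting $cE^m$ lowers the order. By induction the operator lies in $\mathbb C[E]$. ∎

## 4. Finite Generation

### 4.1. A Heat Operator

Let $V$ be the space of cubic forms defining smooth curves. From now on $f$ is also regarded as a function on $V\times\mathbb C^3$. Let $(f_{ij})$ be its Hessian matrix in $x$, with determinant $\Delta$ and adjugate matrix $(q^{ij})$. Define
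$$Q=\sum q^{ij}\partial_i\partial_j,\qquad q=\sum q^{ij}\xi_i\xi_j .$$
Both have weight zero, since the $q^{ij}$ are quadratic in $x$.

Because $\Delta$ is again a cubic form, there is a polynomial vector field $\delta$ on $V$ with $\delta(f)=\Delta$. It acts on functions on $V\times\mathbb C^3$ with $x$ held fixed. For $\lambda\in\mathbb C$ set
$$e=E+3\lambda-3,\qquad N=e\,\delta+2Q .$$
Call $N$ the **heat operator**.

The blow-ups form a smooth family over $V$. The coefficients of $f$, together with the functions (2.1), are local coordinates on its total space.

**Proposition 4.1.** *The operator $\tau^{-\lambda}N\tau^\lambda$ is regular in these coordinates.*

*Proof.* Euler's identity $\sum_jf_{ij}x_j=2f_i$ gives
$$\sum_jq^{ij}f_j=\tfrac12\Delta\,x_i,\qquad \sum q^{ij}f_if_j=\tfrac32\Delta f,\qquad Qf=3\Delta .$$
Suppose $\varphi=f^c\psi$ is homogeneous of degree $d$ in $x$, so that $\psi$ has degree $d-3c$. The Leibniz rule gives
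$$Q\varphi=c\,\Delta f^{c-1}\psi\Big(\tfrac32(c-1)+3+(d-3c)\Big)+f^cQ\psi .$$
Also $\delta\varphi=c\,\Delta f^{c-1}\psi+f^c\delta\psi$. Therefore
$$N\varphi=3c\,(d+\lambda-c)\,\Delta f^{c-1}\psi+f^c\big((d+3\lambda-3)\,\delta\psi+2Q\psi\big).\tag{4.1}$$

The coefficients of a differential operator are recovered from its values on monomials by a triangular system. So it suffices to show that $\tau^{-\lambda}N\varphi$ is regular when
$$\varphi=g\,s^a\tau^{b+\lambda}w^c,$$
where $a,b,c$ are non-negative integers and $g$ is a monomial in the coefficients of $f$. In this case $\psi=g\,x_1^ax_3^{-a-b-\lambda-2c}$ and $d=c-b-\lambda$.

After multiplication by $\tau^{-\lambda}$, the second term of (4.1) is $\tau^bw^c$ times a polynomial in $x_1/x_3$, $x_2/x_3$ and the coefficients of $f$. It is therefore regular. The first term becomes
$$-3bc\;\frac{\Delta}{x_3^3}\;g\,s^a\tau^{b-1}w^{c-1}.$$
This is zero if $bc=0$ and is regular otherwise. ∎

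### 4.2. Operators of Weight One

Define operators on $V\times\mathbb C^3$ by
$$T_0=\partial_1,\qquad T_{m+1}=(e+1)\,NT_m-e\,T_mN .\tag{4.2}$$

**Proposition 4.2.** *The operator $T_m$ involves no derivatives along $V$. For each $f\in V$ and each $\mu\in\mathbb C$, it defines an element of $D(X,-\lambda F-\mu B)$ of weight one and order $2m+1$. Its principal symbol $t_m$ satisfies*
$$t_m\equiv(2q)^m\xi_1\not\equiv0\pmod h .\tag{4.3}$$

*Proof.* Let $T$ be an operator of weight one involving no derivatives along $V$. Then $Te=(e+1)T$ and $\delta T=\delta(T)+T\delta$, where $\delta(T)$ is obtained by differentiating the coefficients of $T$. The terms containing $T\delta$ cancel in (4.2), leaving
$$(e+1)NT-eTN=e(e+1)\,\delta(T)+2e\,[Q,T]+2QT .\tag{4.4}$$
By induction, $T_m$ has polynomial coefficients, has weight one and order at most $2m+1$, and involves no derivatives along $V$.

The symbols of the first two terms on the right of (4.4) are divisible by $h$. Hence the symbol $t_m$ of degree $2m+1$ satisfies $t_{m+1}\equiv2q\,t_m\pmod h$.

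It remains to see that $h$ does not divide $q$ for any $f\in V$. The gradient of $f$ vanishes only at the origin, so the gradient map is finite and $\Delta\ne0$. For general $x$, the form $q(x,\cdot)$ is then a nondegenerate ternary quadratic form, which has no linear factor. Since $h$ is prime, (4.3) follows.

By (2.2) and Proposition 4.1, the conjugates of $e$, $\partial_1$ and $N$ by $\tau^\lambda$ are regular in the coordinates (2.1) of the family. By (4.2), so is the conjugate of $T_m$. As $T_m$ differentiates only along the fibres, it restricts to each $X$, where it satisfies the condition along $F$. Lemma 2.1 gives the condition along $B$. ∎

**Example 4.1.** For $f=\frac16(x_1^3+x_2^3+x_3^3)$,
$$q=x_2x_3\,\xi_1^2+x_3x_1\,\xi_2^2+x_1x_2\,\xi_3^2,\qquad \tfrac12t_1=q\,\xi_1-h\,(x_3\xi_2^2+x_2\xi_3^2).$$
By Proposition 3.2, the tensor $q$ does not extend to $X$. In $t_1$ the poles of the two terms along $F$ cancel.

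*Proof of Theorem 1.3(2).* The $t_m$ lie in $S(X)_1$. A relation among them over $\mathbb C[h]$ may be taken homogeneous in $\xi$, say
$$\sum_mc_m\,h^{r-2m}\,t_m=0,\qquad c_m\in\mathbb C.$$
Let $m$ be the largest index with $c_m\ne0$. Dividing by $h^{r-2m}$ shows that $h$ divides $t_m$, contrary to (4.3). So the $t_m$ are linearly independent over $\mathbb C[h]$.

The top-order part of a relation among the $T_m$ over $\mathbb C[E]$ would be a relation among the $t_m$. So the $T_m$ are linearly independent over $\mathbb C[E]$. ∎

*Proof of Theorem 1.1.* Let $R$ be $S(X)$ or $D(X,\Lambda)$. The left and right $R_0$-submodules of $R_1$ coincide. In the second case this follows from the identity $TE=(E+1)T$ for $T\in R_1$.

Suppose finitely many homogeneous elements generated $R$. By Theorem 1.3(1), those of weight one would generate $R_1$ over $R_0$, contradicting Theorem 1.3(2).

The same argument applies to $S(X)$ as a Poisson algebra. The bracket adds weights, and $\{a(h),P\}=\pm a'(h)P$ for $a\in\mathbb C[h]$ and $P\in S(X)_1$.

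Finally, for every $R_0$-submodule $W\subset R_1$, the sum $W\oplus\bigoplus_{j\ge2}R_j$ is a two-sided ideal. Since $R_1$ has infinite rank, there is an infinite strictly increasing chain of such ideals. ∎

**Remark 4.1.** The divisor $B$ is a plane with normal bundle $\mathcal O(-2)$. Contracting it gives a Fano threefold of Picard number one whose only singularity is a terminal point of type $\frac12(1,1,1)$. Its smooth locus is $X\setminus B$. By Proposition 3.2, the algebra of symmetric tensors on this smooth locus is $S(X)$, so it is not finitely generated.

### 4.3. Other Dimensions

**Proposition 4.3.** *If $Y$ is a Fano manifold of dimension at most two, then $S(Y)$ is finitely generated.*

*Proof.* Such a $Y$ is either toric or a del Pezzo surface of degree at most five.

In degree at most three, $T_Y$ is not pseudoeffective by A. Höring, Liu and F. Shao [7], so $S(Y)=\mathbb C$. In degree four, $Y$ is a smooth intersection of two quadrics, and $S(Y)$ is a polynomial ring on two quadratic generators [1].

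The toric case is contained in [4], and a short proof is as follows. Let $h_\rho$ be the symbol of the invariant vector field given by the primitive generator $v_\rho$ of a ray $\rho$ of the fan. Testing regularity along each invariant divisor shows that the part of $S(Y)$ of character $u$ is generated, over the polynomial ring of invariant symbols, by
$$\chi^u\prod_\rho h_\rho^{\max(0,-\langle u,v_\rho\rangle)} .$$
This expression is multiplicative in $u$ on each closed chamber of the arrangement of hyperplanes $v_\rho^\perp$. There are finitely many chambers, so Gordan's lemma gives finite generation.

In degree five, let $Z=(\mathbb P^1)^5$, and let $Z^\circ$ be the locus on which no three points coincide. The group $G=\mathrm{PGL}_2$ acts freely on $Z^\circ$ with quotient $Y$. Let $W\subset T^*Z$ be the zero level of the moment map, and let $W^\circ$ be its part over $Z^\circ$. Then $W^\circ$ is smooth and irreducible of dimension seven, and $S(Y)=\mathcal O(W^\circ)^G$.

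A configuration outside $Z^\circ$ has at most three distinct points, so $Z\setminus Z^\circ$ is a finite union of orbits. Hence $W\setminus W^\circ$ is a finite union of conormal bundles and has dimension five. It follows that $\mathcal O(W^\circ)=\mathcal O(\widetilde W)$, where $\widetilde W$ is the normalization of the closure of $W^\circ$.

The variety $T^*\mathbb P^1$ is proper over an affine quadric cone, so $\widetilde W$ is proper over an affine variety. Thus $\mathcal O(\widetilde W)$ is finitely generated. Since $G$ is reductive, so is its ring of invariants. ∎

*Proof of Theorem 1.2.* Proposition 4.3 settles the case $n\le2$. For $n\ge3$, take $Y=X\times\mathbb P^{n-3}$. It is Fano, it has big tangent bundle, and $\mathbb C^n$ acts on it with an open orbit.

By the Künneth formula, each of the rings in question has the form $R\otimes R'$. Here $R$ is as in Theorem 1.3, and $R'\ne0$ is the corresponding ring for $\mathbb P^{n-3}$. Give $R'$ weight zero.

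Every finite subset of $R_1\otimes R'$ lies in $W\otimes R'$ for some finitely generated, hence proper, $R_0$-submodule $W\subset R_1$. The space $W\otimes R'$ is stable under left and right multiplication by $R_0\otimes R'$. In the commutative case it is also stable under Poisson brackets with $R_0\otimes R'$. The proof of Theorem 1.1 therefore applies to $R\otimes R'$. ∎
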